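\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}

\title[A Fourier coefficient and the symmetric square]{A Fourier coefficient of a
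metaplectic Eisenstein series and the poles of the twisted symmetric square $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takeda's theorem on the poles of the incomplete twisted
symmetric square $L$-function of $\GL(r)$. We start from the same Rankin--Selberg
integral, but treat its metaplectic Eisenstein series differently. We show that one
Fourier coefficient of the normalized series is entire, and that one Hecke operator
kills the spherical automorphic functions for which this coefficient vanishes. The poles
are then among the zeros of a Hecke eigenvalue, which is found by counting degrees.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F$ be a number field with adele ring $\A$. Fix an irreducible cuspidal automorphic
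representation $\pi$ of $\GL_r(\A)$ whose central character $\omega_\pi$ is unitary,
and a unitary Hecke character $\chi$. Let $S$ be any finite set of places outside of
which $v$ is finite, $v\nmid 2$, and $\pi_v$ and $\chi_v$ are unramified. In terms of the
Satake parameters $a_{v,1},\dots,a_{v,r}$ of $\pi_v$, the incomplete twisted symmetric
square $L$-function is
\[
L^S(s,\pi,Sym^2\otimes\chi)=\prod_{v\notin S}\prod_{i\leq j}
\big(1-\chi_v(\varpi_v)a_{v,i}a_{v,j}q_v^{-s}\big)^{-1}.
\]
Our purpose is to give a simple proof of the following theorem of Takeda
(\cite{Takeda2}), which is Theorem \ref{T:L} below.

\begin{Thm*}
The function $L^S(s,\pi,Sym^2\otimes\chi)$ is meromorphic on $\C$ with at most simple
poles. It is holomorphic at $s$ unless $\chi^r\omega_\pi^2$ equals $|\cdot|^{-rs}$ or
$|\cdot|^{r(1-s)}$.
\end{Thm*}

Under the customary normalization, in which Hecke characters are trivial on the diagonal
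$\R_{>0}$, this says that only $s=0$ and $s=1$ can be poles, and that the $L$-function is
entire when $\chi^r\omega_\pi^2\neq1$. That is how the theorem is phrased in
\cite{Takeda2}. Our wording also accounts for the translation of the poles when $\chi$
is multiplied by $|\cdot|^{it}$.

The case $r=2$ goes back to Shimura (\cite{Shimura}) and Gelbart and Jacquet (\cite{GJ}).
After the work of Patterson and Piatetski-Shapiro (\cite{PP}) on $r=3$, Bump and Ginzburg
(\cite{BG}) found an integral representation for every $r$ when $\chi=1$, and Takeda
(\cite{Takeda1}) extended it to every $\chi$. The theory has since been developed by
Kaplan and Yamana (\cite{KY,Yamana}). For $\chi=1$ there is also Grbac's approach through
Arthur's classification (\cite{Grbac}).

The integral representation reduces the theorem to a question about an Eisenstein series
$E(g,s;f^s)$ on the double cover $\GLt_r(\A)$. This series is induced from an exceptional
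representation of the Levi subgroup of type $(r-1,1)$, and is normalized by
\[
E^\ast(g,s;f^s)=L^S(z,\xi)E(g,s;f^s),\qquad z=r(2s+\tfrac12),
\]
where $\xi=\chi^r\omega_\pi^2$ in the application. The question was left open in
\cite{Takeda1}, and answering it occupies most of \cite{Takeda2}. We recover the answer
in full (Theorem \ref{T:Eis}).

\begin{Thm*}
Let $r\geq3$. The poles of $E^\ast(g,s;f^s)$ are at most simple, and occur only where
$\xi|\cdot|^z$ equals $1$ or $|\cdot|^r$. For $\xi=1$ these are the points
$s=\pm\frac14$.
\end{Thm*}

The proof in \cite{Takeda2} analyzes the local intertwining operators, computes constant
terms by induction on $r$ using metaplectic tensor products, exhibits a cancellation
between the poles of different terms, and ends with the functional equation. Even and odd
$r$ are treated separately. We need none of these steps. Instead we use the Fourier
coefficient along the last two columns against $\psi(u_{r-2,r-1}+u_{r-1,r})$, and prove
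three statements.
\begin{enumerate}[(1)]
\item This coefficient of $E^\ast$ is entire. So it vanishes on the polar parts of
$E^\ast$.
\item For almost every $v$, a certain Hecke operator $T_v$ kills all automorphic
functions that are spherical at $v$ and have this coefficient equal to zero.
\item The eigenvalue of $T_v$ on $E^\ast$ is a nonzero constant times
$L_v(z,\xi)^{-1}L_v(r-z,\xi^{-1})^{-1}$.
\end{enumerate}
The product of $E^\ast$ and this eigenvalue is therefore entire, and varying $v$ gives
the theorem. The unramified quantities in (1) and (3) are polynomials of small degree, and
the exceptional representations account for all of their zeros. For this reason we never
evaluate a cocycle or a Gauss sum.

Like \cite{Takeda2}, we take from \cite{Takeda1} the integral representation and the
construction of its inducing data. For $r\geq 3$, our other inputs are the general theory
of Eisenstein series and the local facts in Proposition \ref{P:KP}. No result proved in
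\cite{Takeda2} is used.

Several of the ideas have precedents. Shimura located the poles for $r=2$ from the Fourier
expansion. For Siegel Eisenstein series, Kudla and Rallis (\cite{KR}) showed that the
residues lack nonsingular Fourier coefficients and drew local consequences. Such a passage
from global to local smallness is due to Howe (\cite{Howe}), and (2) is an explicit
variant of it. Operators designed to kill part of the spectrum appear in \cite{LV}. Our
unfolding resembles that of Cai (\cite{Cai}) for degenerate Eisenstein series on $\GL_r$.
The local integrals are relatives of the Jacquet integrals of \cite{Jacquet,CS}, and the
device of extracting an Euler factor without a uniqueness theorem comes from
Piatetski-Shapiro and Rallis (\cite{PSR}).

Section 2 collects what we need about the cover and its exceptional representations.
Statement (1) is proved in Section 3, and statements (2) and (3) in Section 4. Section 5
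returns to the $L$-function.

\quad

\begin{center}{\bf Notations}\end{center}

Until Section 5 we assume $r\geq3$. At a finite place $v$ we write $\OO$, $\p$, $\varpi$
and $q$ for the ring of integers, its maximal ideal, a uniformizer and the residue
cardinality, adding the subscript $v$ when necessary. We call $v$ \emph{odd} if it is
finite and $v\nmid2$. Fix a nontrivial character $\psi$ of $F\backslash\A$ and use the
self-dual additive measures. We call $\psi_v$ unramified if its conductor is $\OO$.
Compact groups, and the quotients $[H]=H(F)\backslash H(\A)$ for unipotent $H$, have
volume one.

Let $B$ and $T$ be the upper triangular and diagonal subgroups, and $Q$ the standard
parabolic subgroup with Levi part $M=\GL_{r-1}\times\GL_1$. Induction is normalized. For
$n\leq r$ we place $\GL_n$ in the upper left corner of $\GL_r$. Let $C_n$ be the group of
upper triangular unipotent matrices whose nonzero off-diagonal entries all lie in the
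$n$-th column. Put
\[
U_n=C_nC_{n-1}\quad(n\geq2),\qquad
\psi_n(u)=\psi(u_{n-2,n-1}+u_{n-1,n})\quad(u\in U_n,\ n\geq3).
\]
We abbreviate $U=U_r$ and $\psi_U=\psi_r$. Finally, $e_1,\dots,e_r$ are the standard row
vectors, and $g\Phi$ denotes the right translate of a function $\Phi$ by $g$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The double cover $\GLt_r$ and its exceptional representations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{\bf The cover}

Let $\GLt_r$ be the untwisted double cover of Kazhdan and Patterson, over $F_v$ or over
$\A$ (\cite{KP}, \cite[\S1]{Takeda1}). A tilde denotes the preimage of a subgroup. The
preimage of $\GL_n$ is $\GLt_n$, and the local groups at different places commute. We
regard $\GL_r(F)$, and $K_v=\GL_r(\OO_v)$ for odd $v$, as subgroups of the cover through
their canonical splittings.

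Unipotent subgroups also split. The lift of a unipotent element $u$ is necessarily the
square of either lift of its unipotent square root. So this lift commutes with
conjugation and agrees with the two splittings above. We denote it again by $u$.

Let $d_i(t)$ be the square of either lift of $\diag(1,\dots,t,\dots,1)$, with $t$ in the
$i$-th position. Then $d_i$ is a homomorphism, and conjugation by permutation matrices
permutes the $d_i$. Lifts of commuting matrices commute up to sign. Hence $d_i(t)$ is
central in $\Tt$, and $d_r(t)$ is central in $\Mt$.

\subsection{\bf Exceptional representations}

Let $v$ be odd, and let $\Omega$ be an irreducible genuine representation of the subgroup
$\Tt(F_v)$ of $\GLt_n(F_v)$. We call $\Omega$ \emph{balanced} if the scalar by which
$d_i(t)$ acts is independent of $i$. Consider the principal series
\[
V(\Omega)=\Ind_{\Bt(F_v)}^{\GLt_n(F_v)}\Omega\otimes\delta_B^{-1/4},
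\]
which has finite length.

\begin{Prop}\label{P:KP}
\begin{enumerate}[(a)]
\item The spherical vectors of $V(\Omega)$ form a space of dimension at most one.
\item If $\Omega$ is balanced, then $V(\Omega)$ has a unique irreducible
subrepresentation, which is called exceptional. It contains the spherical vectors.
\item If $n\geq3$, the $(U_n(F_v),\psi_n)$-coinvariants of an exceptional representation
are zero.
\end{enumerate}
\end{Prop}
\begin{proof}
For (a) see \cite[\S I.1]{KP}. For (b) see \cite[Theorem I.2.9]{KP} and the
Gindikin--Karpelevich formula in \cite[\S I.2]{KP}. Part (c) is equivalent to the
vanishing of the Bernstein--Zelevinsky derivatives of all orders $\geq3$, which is in
\cite[\S5]{Kable}; see also \cite[\S2]{Yamana}.
\end{proof}

\subsection{\bf Fourier expansion along a column}

Let $\phi$ be a smooth function on $\GLt_r(\A)$, or on $\Mt(\A)$ if $n<r$, which is left
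invariant under $\GL_{n-1}(F)C_n(F)$. Put
\[
\phi^{(n)}(g)=\int_{[C_n]}\phi(cg)\psi(-c_{n-1,n})\,dc.
\]
For each nonzero row vector $a\in F^{n-1}$, choose any $\gamma_a\in\GL_{n-1}(F)$ with last
row $a$. Identifying $C_n$ with column vectors, we have the Fourier expansion
\begin{equation}\label{E:Fourier}
\phi(cg)=\int_{[C_n]}\phi(c'g)\,dc'+\sum_{a\neq0}\psi(ac)\,\phi^{(n)}(\gamma_ag),
\qquad c\in C_n(\A).
\end{equation}
For $n\geq3$ this applies in turn to $\phi^{(n)}$ and $C_{n-1}$. The function
$(\phi^{(n)})^{(n-1)}$ is the $(U_n,\psi_n)$-coefficient of $\phi$, so we obtain

\begin{Lem}\label{L:invariance}
If the $(U_n,\psi_n)$-coefficient of $\phi$ vanishes identically, then $\phi^{(n)}$ is
left invariant under $C_{n-1}(\A)$.
\end{Lem}

\subsection{\bf The inducing representation}\label{S:theta}

Let $\theta$ be one of the exceptional representations of $\Mt(\A)$, twisted or not,
constructed as residues of Eisenstein series in \cite[\S2]{Takeda1}. It is an irreducible
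genuine unitary automorphic representation, with local components $\theta_v$. Attached to
it are unitary Hecke characters $\alpha$ and $\beta$ with the following properties. The
central element $d_r(t)$ acts by $\beta(t)$. At each odd place where $\alpha$ is
unramified,
\begin{equation}\label{E:theta}
\theta_v\subseteq\Ind_{(\Bt\cap\Mt)(F_v)}^{\Mt(F_v)}
\Omega_v\otimes\delta_{B\cap M}^{-1/4},
\end{equation}
where $\Omega_v$ is an irreducible genuine representation of $\Tt(F_v)$ on which $d_i(t)$
acts by $\alpha_v(t)$ for all $i<r$. We set
\[
\xi=\alpha\beta^{-1}.
\]
For the representations called $\theta_{\chi,\eta}$ and $\vartheta_{\chi,\eta}$ in
\cite{Takeda2}, the pair $(\alpha,\beta)$ is $(\chi^2,\eta^2)$ and $(\chi,\eta^2)$
respectively. We use only the properties just listed, so the choice of central character
allowed there plays no role.

Define a functional on $\theta$ by $\ell(\varphi)=\varphi^{(r-1)}(1)$.

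\begin{Lem}\label{L:ell}
The functional $\ell$ is nonzero, and $\ell(u\varphi)=\psi(u_{r-2,r-1})\ell(\varphi)$ for
all $u\in U_{r-1}(\A)$.
\end{Lem}
\begin{proof}
Suppose $\ell=0$. By \eqref{E:Fourier}, every $\varphi\in\theta$ is left invariant under
$C_{r-1}(\A)$, and hence under its $M(F)$-conjugates. These contain two opposite root
subgroups of a copy of $\SL_2(F_v)$, with $v$ finite. The cover of $\SL_2(F_v)$ does not
split, so they generate a group containing the kernel $\{\pm1\}$. This is impossible,
since $\theta$ is genuine.

The equivariance is clear for $u\in C_{r-1}$, which settles $r=3$. Let $r\geq4$, and take
$v$ as in \eqref{E:theta}. On $\GLt_{r-1}(F_v)$, the right side of \eqref{E:theta} is a
finite direct sum of representations $V(\Omega)$ with $\Omega$ balanced. So every
irreducible $\GLt_{r-1}(F_v)$-submodule of $\theta_v$ is exceptional. The sum of these
submodules is nonzero and stable under $\Mt(F_v)$, hence equals $\theta_v$. By
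Proposition \ref{P:KP}(c), the $(U_{r-1},\psi_{r-1})$-coefficient vanishes on $\theta$.
Now apply Lemma \ref{L:invariance}.
\end{proof}

For finite $v$, let $\overline{\theta}_v$ be the largest quotient of $\theta_v$ on which
each $u\in U_{r-1}(F_v)$ acts by $\psi_v(u_{r-2,r-1})$. We denote the quotient map by a
bar. By the lemma, $\ell$ factors through this map in each finite tensor factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf A Fourier coefficient of the Eisenstein series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f^s$ be a holomorphic section of
$I(s)=\Ind_{\Qt(\A)}^{\GLt_r(\A)}\theta\otimes\delta_Q^s$, finite under the standard
maximal compact subgroup. Its values are automorphic forms on $\Mt(\A)$, and we write
$f^s(g;1)$ for the value of $f^s(g)$ at the identity. The series
\[
E(g,s;f^s)=\sum_{\gamma\in Q(F)\backslash\GL_r(F)}f^s(\gamma g;1)
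\]
converges absolutely for large $\Re(s)$ and continues meromorphically. Near any $s_0$, its
product with a suitable power of $s-s_0$ is holomorphic in $s$, smooth in $g$, and of
moderate growth uniformly in $s$. (See \cite[Chapters II and IV]{MW}; the series is a
residue of one with cuspidal data.)

In this section and the next, $S$ is any finite set of places outside of which $v$ is
odd, $\alpha_v$ and $\beta_v$ are unramified, and $f^s$ is fixed by $K_v$. Put
\[
z=r(2s+\tfrac12),\qquad E^\ast(g,s;f^s)=L^S(z,\xi)E(g,s;f^s).
\]
Our goal in this section is

\begin{Thm}\label{T:coefficient}
For every $g\in\GLt_r(\A)$, the function
\[
s\mapsto\int_{[U]}E^\ast(ug,s;f^s)\psi_U(u)^{-1}\,du
\]
is entire.
\end{Thm}

By taking linear combinations with holomorphic coefficients, we may assume here and in
Section 4 that $f^s=f^s_\infty\otimes\bigotimes_{v<\infty}f_v^s$ is factorizable and
flat. At a finite place, flatness means
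\begin{equation}\label{E:flat}
f_v^s(g)=|\det g|^s\,\|e_rg\|^{-rs}f_v^0(g),
\end{equation}
where $\|\cdot\|$ is the maximum norm. For $v\notin S$, we write $\varphi_v$ for the
spherical vector $f_v^s(1)\in\theta_v$.

\subsection{\bf Unfolding}

We place the following matrices in the lower right corner of $\GL_r$:
\[
w=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\quad
n(x,y)=\begin{pmatrix}1&x&y\\0&1&0\\0&0&1\end{pmatrix},\quad
k(x,t)=\begin{pmatrix}1-tx&-tx^2&0\\t&1+tx&0\\0&0&1\end{pmatrix}.
\]
Note that $k(x,t)$ is unipotent. We factor $w\in\GL_r(F)$ into local lifts, also written
$w$, which lie in $K_v$ for $v\notin S$. Let $U_w=U\cap w^{-1}Qw$, which is defined in $U$
by $u_{r-2,r-1}=u_{r-2,r}=0$. Then $U$ is the semidirect product of $U_w$ and the group of
all $n(x,y)$. Conjugation by $w$ carries $U_w$ onto $U_{r-1}$. It moves the entry
$u_{r-1,r}$ to position $(r-2,r-1)$, and $u_{i,r-1}$ to position $(i,r-2)$ for
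$i\leq r-3$.

\begin{Lem}\label{L:unfold}
For large $\Re(s)$ we have, with absolute convergence,
\[
\int_{[U]}E(ug,s;f^s)\psi_U(u)^{-1}\,du
=\int_{\A^2}\ell\big(f^s(wn(x,y)g)\big)\psi(-x)\,dx\,dy.
\]
\end{Lem}
\begin{proof}
The map $\gamma\mapsto e_r\gamma$ identifies $Q(F)\backslash\GL_r(F)$ with
$\mathbb{P}^{r-1}(F)$. The $U(F)$-orbits are represented by $e_r$, by $e_{r-1}$, and by
the points $(a,0,0)$ with $a\in\mathbb{P}^{r-3}(F)$. The orbit of $\gamma$ contributes
\[
\int_{(U\cap\gamma^{-1}Q\gamma)(F)\backslash U(\A)}f^s(\gamma ug;1)\psi_U(u)^{-1}\,du.
\]
For $e_r$ take $\gamma=1$, and for $e_{r-1}$ take the transposition $(r-1,r)$. Then
$\gamma$ conjugates $C_r$, respectively $C_{r-1}$, into the unipotent radical of $Q$.
Since $\psi_U$ is nontrivial on both groups, these contributions vanish.

For $(a,0,0)$ take $\gamma=wm$, where $m\in\GL_{r-2}(F)$ has last row $a$. Let $b$ be the
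last row of $m^{-1}$. After conjugating $u$ by $m$, the contribution becomes
\[
\int_{U_w(F)\backslash U(\A)}f^s(wumg;1)\,
\psi\Big(-u_{r-1,r}-\sum_{i\leq r-2}b_iu_{i,r-1}\Big)\,du.
\]
The inner integral over $[U_w]$ is an integral of a form in $\theta$ over
$[C_{r-1}C_{r-2}]$. Integration over $[C_{r-1}]$ produces $\ell$. By Lemma \ref{L:ell},
integration over $[C_{r-2}]$ then gives zero unless $b_i=0$ for all $i\leq r-3$. In that
case the orbit is the one through $e_{r-2}$, and $m=1$ gives the stated formula.
\end{proof}

The local analysis rests on two identities. Let $v$ be any place, and let $\Phi$ be a
function on $\GLt_r(F_v)$, possibly vector valued, such that
\begin{equation}\label{E:Phi}
\Phi(n(x,y)g)=\psi_v(x)\Phi(g),\qquad \Phi(d_r(t)g)=\beta_s(t)\Phi(g),
\end{equation}
where $\beta_s(t)=\beta_v(t)|t|_v^{-(r-1)(2s+1)}$. The function $\ell(f^s(g))$ satisfies
these conditions at every place. Put $h_\Phi(x,y)=\Phi(wn(x,y))$. Conjugation by $wn(x,y)$
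carries $k(x,t)$ to $n(-ty,t)$, and conjugation by $w$ carries $d_{r-2}(t)$ to $d_r(t)$.
Therefore
\begin{align}
h_{k(x,t)\Phi}(x,y)&=\psi_v(-ty)\,h_\Phi(x,y),\label{E:A}\\
h_{d_{r-2}(t)\Phi}(x,y)&=\beta_s(t)\,h_\Phi(t^{-2}x,t^{-2}y).\label{E:B}
\end{align}
The first identity will control the integral over $y$, and the second the integral over
$x$.

\subsection{\bf Non-archimedean places}

Let $v$ be finite, and let $f$ belong to the local induced representation $I_v(s)$. The
function $\Phi(g)=\overline{f(g)}\in\overline{\theta}_v$ satisfies \eqref{E:Phi}. If $x$
stays in a compact set, then $k(x,t)$ fixes $f$ for all small $t$, so \eqref{E:A} confines
the support of $h_\Phi(x,\cdot)$ to a compact set. By \eqref{E:B}, the function
$x\mapsto\int h_\Phi(x,y)\,dy$ is invariant under multiplication by $1+\p^j$ for some
$j\geq1$. The integral of $\psi_v$ over $x(1+\p^j)$ is zero when $|x|$ is large. Hence
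\[
J_v(f)=\int_{\p^{-N}}\Big(\int_{F_v}\overline{f(wn(x,y))}\,dy\Big)\psi_v(-x)\,dx
\ \in\ \overline{\theta}_v
\]
is independent of $N$ for large $N$. It is an integral over a compact subset of $F_v^2$,
which depends on an open subgroup fixing $f$ but not on $s$.

We have
\begin{equation}\label{E:equivariance}
J_v(uf)=\psi_U(u)J_v(f),\qquad u\in U(F_v).
\end{equation}
For $u=n(x',y')$ this is a translation of the variables. For $u\in U_w$ it follows from
$n(x,y)u=u\,n(x,y+xu_{r-1,r})$ and the definition of $\overline{\theta}_v$.

\begin{Prop}\label{P:finite}
Let $g\in\GLt_r(F_v)$.
\begin{enumerate}[(a)]
\item The function $J_v(gf_v^s)$ is entire, with values in a finite dimensional subspace
of $\overline{\theta}_v$.
\item If $v\notin S$, then $L_v(z,\xi)J_v(gf_v^s)$ is entire.
\item If $v\notin S$ and $\psi_v$ is unramified, then
$L_v(z,\xi)J_v(f_v^s)=\overline{\varphi}_v$.
\end{enumerate}
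\end{Prop}
\begin{proof}
Part (a) follows from \eqref{E:flat}, because the integral is a finite sum.

For (b), induction in stages and \eqref{E:theta} give
$I_v(s)\subseteq V(\Omega_v\otimes\delta_Q^{s+1/4})$. On
$\Omega_v\otimes\delta_Q^{s+1/4}$, the element $d_i(t)$ acts by
\[
\alpha_v(t)|t|^{2s+1/2}\quad(i<r),\qquad\beta_v(t)|t|^{-(r-1)(2s+1/2)}\quad(i=r).
\]
So this representation is balanced exactly when $\xi_v|\cdot|^z=1$, that is, at the poles
of $L_v(z,\xi)$. At such a point $f_v^s$ generates an exceptional representation, by
Proposition \ref{P:KP}(b). By Proposition \ref{P:KP}(c) and \eqref{E:equivariance}, $J_v$
vanishes on it. Since the poles of $L_v(z,\xi)$ are simple, (b) follows.

In (c) we may take $j=1$ above, because $1+\p$ consists of squares of units. So only
$x\in\p^{-1}$ contributes. For such $x$ we have $k(x,t)\in K_v$ whenever $t\in\p^2$, so by
\eqref{E:A} only $y\in\p^{-2}$ contributes. With $X=q^{-rs}$, we have
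\[
\|e_rwn(x,y)\|^{-rs}=\max(1,|x|,|y|)^{-rs}\in\{1,X,X^2\}
\]
on this region. Thus $J_v(f_v^s)$ is a polynomial in $X$ of degree at most two. Its
constant term comes from $x,y\in\OO$ and equals $\overline{\varphi}_v$. By (b) it is
divisible by
\begin{equation}\label{E:Euler}
L_v(z,\xi)^{-1}=1-\xi_v(\varpi)q^{-r/2}X^2,
\end{equation}
and (c) follows.
\end{proof}

\subsection{\bf Archimedean places}

Let $F_\infty=\prod_{v|\infty}F_v$. Fix $g_\infty\in\GLt_r(F_\infty)$ and a vector
$\varphi\in\bigotimes'_{v<\infty}\theta_v$, and put
\[
\Phi(g)=\ell\big(f_\infty^s(gg_\infty)\otimes\varphi\big),\qquad g\in\GLt_r(F_\infty).
\]
This function depends holomorphically on $s$ and satisfies \eqref{E:Phi} at each
$v|\infty$. Up to the translation by $g_\infty$, it is the restriction of
$\ell(f_1^s(g))$ for another flat section $f_1^s$. In particular, $h_\Phi$ is integrable
on $F_\infty^2$ for large $\Re(s)$.

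\begin{Prop}\label{P:infinite}
The integral $\int_{F_\infty^2}h_\Phi(x,y)\psi(-x)\,dx\,dy$ extends to an entire function
of $s$.
\end{Prop}
\begin{proof}
Let $s$ range over an arbitrarily large disc meeting the region of convergence. All
estimates below are uniform on it. Write
$\langle x\rangle=\prod_{v|\infty}(1+|x_v|)$, with the ordinary absolute values. Let
$\partial_v=\partial/\partial x_v$. At a complex place, derivatives in $x_v$ and $t$ are
the holomorphic Wirtinger derivatives.

Automorphic forms have uniform moderate growth (\cite[I.2.17]{MW}). So there is a
positive integer $A$ such that
\[
h_{Y\Phi}(x,y)\ll_Y\langle x\rangle^A\langle y\rangle^A
\]
for every $Y$ in the complexified enveloping algebra, acting on the right. The exponent
$A$ does not depend on $Y$. Differentiating \eqref{E:A} at $t=0$ gives
\[
y_vh_\Phi=h_{Y_0\Phi}+x_vh_{Y_1\Phi}+x_v^2h_{Y_2\Phi}
\]
for fixed elements $Y_0,Y_1,Y_2$ of the complexified Lie algebra at $v$. The same holds
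with $Y\Phi$ in place of $\Phi$. Using this $A+3$ times at each place where $|y_v|\geq1$,
we get
\[
h_{Y\Phi}(x,y)\ll_Y\langle x\rangle^{A'}\langle y\rangle^{-3},\qquad A'=3A+6.
\]
Hence $H_{Y\Phi}(x)=\int h_{Y\Phi}(x,y)\,dy$ is holomorphic in $s$ and is
$O(\langle x\rangle^{A'})$.

Let $\mathcal{H}$ be the $\C[s]$-span of the functions $H_{Y\Phi}$. It is stable under
$\partial_v$, which is the right derivative along $n(x_v,0)$. Integrating \eqref{E:B} over
$y$ gives
\[
H_{d_{r-2}(t)Y\Phi}(x)=\beta_s(t)|t|_v^2\,H_{Y\Phi}(t^{-2}x),\qquad t\in F_v^\times.
\]
Differentiating at $t=1$ shows that $\mathcal{H}$ is stable under $x_v\partial_v$. It is
then stable under $x_v^m\partial_v^m$, which is a polynomial in $x_v\partial_v$.

Put $D=\prod_{v|\infty}\partial_v$. Apply $x_v^m\partial_v^m$ to $H_\Phi$ at the places
where $|x_v|\geq1$, and $\partial_v^m$ at the others. Every element of $\mathcal{H}$ is
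$O(\langle x\rangle^{A'})$, so
\[
D^mH_\Phi(x)\ll_m\langle x\rangle^{A'-m}.
\]
For $m=A'+3$, the integral $\int D^mH_\Phi(x)\psi(-x)\,dx$ is therefore holomorphic on the
whole disc. For large $\Re(s)$, both $H_\Phi$ and $D^mH_\Phi$ are integrable. By the rule
for the Fourier transform of a derivative, the last integral is then a fixed nonzero
multiple of $\int H_\Phi(x)\psi(-x)\,dx$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:coefficient}}

Factor $g$ into local elements $g_v$, almost all in $K_v$, and let $\Re(s)$ be large. The
integral over $\A^2$ in Lemma \ref{L:unfold} is the limit of the integrals over
$\prod_{v\in\Sigma}F_v^2\times\prod_{v\notin\Sigma}\OO_v^2$, as the finite set $\Sigma$
grows. Integrate over the finite places first, and multiply by $L^S(z,\xi)$. By
Proposition \ref{P:finite}(c), the function in the theorem equals
\[
\int_{F_\infty^2}\ell\big(f_\infty^s(wn(x,y)g_\infty)\otimes J(s)\big)\psi(-x)\,dx\,dy,
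\]
where
\[
J(s)=\bigotimes_{v\in S,\ v<\infty}J_v(g_vf_v^s)\ \otimes\
\bigotimes_{v\notin S}L_v(z,\xi)J_v(g_vf_v^s)
\]
and almost all the factors are $\overline{\varphi}_v$. By parts (a) and (b) of the same
proposition, $J(s)$ is a finite linear combination of fixed vectors with entire
coefficients. Proposition \ref{P:infinite}, applied to lifts of these vectors, finishes
the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The poles of the normalized Eisenstein series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now pass from the Fourier coefficient to the series itself.

\begin{Thm}\label{T:Eis}
The poles of $E^\ast(g,s;f^s)$ are at most simple, and occur only where $\xi|\cdot|^z=1$
or $\xi|\cdot|^z=|\cdot|^r$. In particular, if $\xi=1$ they occur only at $s=\pm\frac14$,
and if $\xi$ is not a power of $|\cdot|$ the series is entire.
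\end{Thm}

Call $v$ \emph{good} if $v\notin S$, $\psi_v$ is unramified and
$\overline{\varphi}_v\neq0$. Almost all places are good. Indeed, by Lemma \ref{L:ell},
$\ell$ is nonzero on some pure tensor, and almost all factors of that tensor are the
vectors $\varphi_v$.

For good $v$, let $U_v^0$ be the compact group $\tau U(\OO)\tau^{-1}$, where
$\tau=\diag(1,\dots,1,\varpi,\varpi^2)$. It is given by the conditions
\[
u_{i,r-1}\in\p^{-1},\quad u_{i,r}\in\p^{-2}\quad(i\leq r-2),\qquad u_{r-1,r}\in\p^{-1}.
\]
Define the operators
\[
\Pi_v\phi=\int_{U_v^0}\psi_U(u)^{-1}\,u\phi\,du,\qquad
T_v\phi=\int_{K_v}k\,\Pi_v\phi\,dk.
\]

\subsection{\bf Functions killed by the Hecke operator}

\begin{Prop}\label{P:kill}
Let $v$ be good, and let $\phi$ be a smooth function on
$\GL_r(F)\backslash\GLt_r(\A)$ that is fixed by $K_v$. If the $(U,\psi_U)$-coefficient of
$\phi$ vanishes identically, then $\Pi_v\phi=0$, and hence $T_v\phi=0$.
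\end{Prop}
\begin{proof}
Since $\GL_r(F)$ is dense in $\GL_r(F_v)$, it suffices to prove $\Pi_v\phi(g)=0$ when the
image of $g$ in $\GL_r(F_v)$ is trivial. Such a $g$ commutes with $U_v^0$. Writing
$C_n^0=C_n(F_v)\cap U_v^0$, we have
\[
\Pi_v\phi(g)=\int_{C_{r-1}^0}\int_{C_r^0}\phi(cc'g)\psi_U(cc')^{-1}\,dc\,dc'.
\]
Insert \eqref{E:Fourier} with $n=r$, and let $e=(0,\dots,0,1)\in F^{r-1}$. The integral
over $c$ removes the constant term. It keeps only those $a$ for which
\[
\epsilon=a-e\in\p^2\times\cdots\times\p^2\times\p.
\]
For such an $a$, we show that $\phi^{(r)}(\gamma_ac'g)$ is independent of
$c'\in C_{r-1}^0$. This will finish the proof, because $\psi_U$ is nontrivial on
$C_{r-1}^0$.

Choose $\gamma_a=1+{}^te\,\epsilon$. Write $\gamma_a=k\gamma'$, where $k\in K_v$ and
$\gamma'$ has trivial image in $\GL_r(F_v)$. Write also $c'=1+xe$, where $x$ is a column
vector with entries in $\p^{-1}$ and last entry zero. In $\GL_{r-1}(F_v)$ we have
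\[
c'^{-1}kc'=1+({}^te-x)\big(\epsilon+(\epsilon x)e\big).
\]
The column vector here has entries in $\p^{-1}$, and the row vector has entries in $\p$.
So this matrix is integral, and its determinant $\det k$ is a unit.

In the cover, $c'^{-1}kc'$ therefore lies in $K_v$ or in its translate by the nontrivial
element of the kernel. Let $p$ be the residue characteristic. Since $k\equiv1\pmod{\p}$,
the powers $k^{p^j}$ tend to $1$, and so do the same powers of $c'^{-1}kc'$. As $p$ is
odd, this excludes the translate. Thus $c'^{-1}kc'\in K_v$, and
\[
\phi^{(r)}(\gamma_ac'g)=\phi^{(r)}\big(c'\gamma'g\cdot c'^{-1}kc'\big)
=\phi^{(r)}(c'\gamma'g)=\phi^{(r)}(\gamma'g).
\]
The last equality is Lemma \ref{L:invariance}.
\end{proof}

\subsection{\bf The eigenvalue}

\begin{Prop}\label{P:eigenvalue}
For good $v$ we have $T_vf_v^s=P_v(s)f_v^s$, where
\[
P_v(s)=c_v\big(1-\xi_v(\varpi)q^{-z}\big)\big(1-\xi_v(\varpi)^{-1}q^{z-r}\big)
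\]
and $c_v$ is a nonzero constant.
\end{Prop}
\begin{proof}
By Proposition \ref{P:KP}(a), $T_vf_v^s=P_v(s)f_v^s$ for some scalar $P_v(s)$. Evaluating
at the identity and using \eqref{E:flat}, we find
\[
P_v(s)\varphi_v=\int_{K_v}\int_{U_v^0}\|e_rku\|^{-rs}f_v^0(ku)\psi_U(u)^{-1}\,du\,dk.
\]
The entries of $u$ and $u^{-1}$ lie in $\p^{-2}$, so $q^{-2}\leq\|e_rku\|\leq q^2$. Hence
$P_v$ is a linear combination of $X^{-2},\dots,X^2$, where $X=q^{-rs}$.

When $\Re(s)=0$, that is, when $|X|=1$, the representation $I_v(s)$ is unitary and $\Pi_v$
is an orthogonal projection. So
\[
P_v(s)=\|\Pi_vf_v^s\|^2/\|f_v^s\|^2.
\]
This is positive, since $J_v(\Pi_vf_v^s)=J_v(f_v^s)\neq0$ by \eqref{E:equivariance} and
Proposition \ref{P:finite}(c). Thus $P_v$ is a nonzero Laurent polynomial in $X$ that is
real on the unit circle. Its set of zeros is therefore stable under
$X\mapsto1/\overline{X}$.

Let $\pm X_0$ be the two roots of \eqref{E:Euler}. As in the proof of Proposition
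\ref{P:finite}(b), at these points $f_v^s$ generates an exceptional representation $V$.
We claim that $\Pi_vf_v^s=0$ there. Granting this, $P_v$ vanishes at $\pm X_0$ and at
$\pm1/\overline{X}_0$. These four points are distinct, because $|X_0|=q^{r/4}>1$. They
determine $P_v$ up to a constant, which gives the formula.

To prove the claim, we repeat the argument of Proposition \ref{P:kill} locally. Put
$f=f_v^s$, and let all groups be over $F_v$. For a row vector $a\in F_v^{r-1}$, let $V_a$
be the space of coinvariants of $V$ for the character $c\mapsto\psi_v(ac)$ of $C_r$. By
Fourier transform, a smooth representation of $C_r$ is the space of compactly supported
sections of a sheaf on $F_v^{r-1}$ with stalks $V_a$. So it is enough to show that
$\Pi_vf$ has zero image in every $V_a$.

The integral over $C_r^0$ shows this unless $a-e\in\p^2\times\cdots\times\p^2\times\p$.
In that case put $k=1+{}^te(a-e)\in K_v$, which induces an isomorphism $V_a\to V_e$. We saw
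in the previous proof that $c'^{-1}kc'\in K_v$ for $c'\in C_{r-1}^0$, so $kc'f=c'f$. The
image of $k\Pi_vf$ in $V_e$ is therefore that of
\[
\int_{C_{r-1}^0}\psi_U(c')^{-1}c'f\,dc'.
\]
Now $\GL_{r-2}$ acts on $V_e$ and permutes the nontrivial characters of $C_{r-1}$
transitively. By Proposition \ref{P:KP}(c), $V_e$ has zero coinvariants for all of them.
So $C_{r-1}$ acts trivially on $V_e$, and the image of the last integral is zero.
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:Eis}}

Let $s_0\in\C$, and expand
\[
E^\ast(g,s;f^s)=\sum_{j\geq-N}(s-s_0)^j\phi_j(g).
\]
Each $\phi_j$ is smooth, left invariant under $\GL_r(F)$, and fixed by $K_v$ for
$v\notin S$. Since $[U]$ is compact, Theorem \ref{T:coefficient} shows that the
$(U,\psi_U)$-coefficient of $\phi_j$ vanishes for $j<0$. By Proposition \ref{P:kill},
$T_v\phi_j=0$ for $j<0$ and all good $v$. Consequently
\[
P_v(s)E^\ast(g,s;f^s)=T_vE^\ast(g,s;f^s)
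\]
is holomorphic at $s_0$. The zeros of $P_v$ are simple, so a pole at $s_0$ is at most
simple.

Suppose that $s_0$ is a pole, and put $z_0=r(2s_0+\frac12)$. Then $P_v(s_0)=0$ for all
good $v$, so one of $\xi_v|\cdot|^{z_0}$ and $\xi_v|\cdot|^{z_0-r}$ is trivial. The first
case requires $\Re(z_0)=0$ and the second requires $\Re(z_0)=r$. So the same case occurs
at every good place. A Hecke character that is trivial at almost all places is trivial,
and the theorem follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The twisted symmetric square $L$-function}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\pi$, $\chi$ and $S$ be as in the introduction. We first state the integral
representation. Let $Z$ be the center of $\GL_r$. Let $G$ stand for $\GL_r$ if $r$ is odd,
and for its subgroup of elements of square determinant if $r$ is even.

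\begin{Thm}[{\cite[\S\S3--4]{Takeda1}}]\label{T:integral}
Let $r\geq3$. There is a representation $\theta$ as in Section \ref{S:theta}, with
\[
(\alpha,\beta)=\begin{cases}(\chi\omega_\pi^2,\ \chi^{1-r})&\text{for odd $r$},\\
(\omega_\pi^2,\ \chi^{-r})&\text{for even $r$},\end{cases}
\]
which has the following property. For each $s_0\in\C$, there are a cusp form $\phi\in\pi$,
a genuine automorphic form $\Theta$ on $\widetilde{G}(\A)$, and a section $f^s$ of $I(s)$
that is spherical outside $S$, such that
\[
\int_{Z(\A)G(F)\backslash G(\A)}\phi(g)\Theta(\tilde g)E^\ast(\tilde g,s;f^s)\,dg
=Z_S(s)\,L^S(2s+\tfrac12,\pi,Sym^2\otimes\chi).
\]
Here $\tilde g$ is either lift of $g$, and the product $Z_S(s)$ of the local zeta
integrals at $S$ is meromorphic and has no zero at $s_0$.
\end{Thm}

\begin{Rmk}
Induction is unnormalized in \cite{Takeda1}, so the variable there is our $s+\frac12$.
Also, $S$ need not be enlarged to include the places where $\psi$ ramifies. By Hecke's
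theorem that the ideal class of the different is a square (\cite[Theorem 176]{Hecke}), we
may choose $\psi$ so that $\psi_v(x)=\psi_v^0(b_v^2x)$ at every finite place, with
$\psi_v^0$ unramified. The local exceptional representations for $\psi_v$ and $\psi_v^0$
are isomorphic. The Whittaker and semi-Whittaker functions for the two characters differ
by left translation by $\diag(b_v^{2r-2},\dots,b_v^2,1)$. This changes the local integral
only by a nowhere vanishing exponential factor, which we absorb into $Z_S(s)$.
\end{Rmk}

\begin{Thm}\label{T:L}
Let $r\geq1$. Let $\pi$ be a cuspidal automorphic representation of $\GL_r(\A)$, and
assume that its central character $\omega_\pi$ and the Hecke character $\chi$ are unitary.
Let $S$ consist of the archimedean places, the places above $2$, and the places where
$\pi$ or $\chi$ ramifies, or let it be any larger finite set. Then
$L^S(s,\pi,Sym^2\otimes\chi)$ is meromorphic on $\C$ with at most simple poles, and it is
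holomorphic at $s$ unless
\[
\chi^r\omega_\pi^2=|\cdot|^{-rs}\qquad\text{or}\qquad
\chi^r\omega_\pi^2=|\cdot|^{r(1-s)}.
\]
In particular, suppose that $\chi^r\omega_\pi^2$ is normalized to be trivial on $\R_{>0}$.
Then only $s=0$ and $s=1$ can be poles, and the function is entire unless
$\chi^r\omega_\pi^2=1$.
\end{Thm}
\begin{proof}
For $r=1$ this is Hecke's theorem, and for $r=2$ it is due to Gelbart and Jacquet
(\cite{GJ}). Let $r\geq3$ and $s_0\in\C$, and choose the data of Theorem
\ref{T:integral}. For both parities, $\xi=\chi^r\omega_\pi^2$, and $\alpha$ and $\beta$
are unramified outside $S$.

The cusp form is rapidly decreasing, and the other two factors of the integrand have
moderate growth. So the order of the pole of the integral at $s_0$ is at most that of
$E^\ast$. Since $Z_S$ has no zero at $s_0$, the same bound holds for
$L^S(2s+\frac12,\pi,Sym^2\otimes\chi)$. The argument of this $L$-function is $z/r$, so
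Theorem \ref{T:Eis} gives the assertion.
\end{proof}

\end{document}
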